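# The inverse problem of the calculus of variations is generically algebraic for three or more degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Helmholtz conditions characterize Lagrangian systems of $n$ second order equations by the solvability of an overdetermined system of partial differential equations. We show that for $n\ge3$, under an explicit rank condition, the differential equations can be discarded. A Lagrangian exists if and only if the Jacobi endomorphism and its first two dynamical derivatives are, at each point, self-adjoint for a common nondegenerate symmetric form. The Lagrangian is then found by quadratures. The rank condition is generic among all systems and also among Lagrangian systems. For large $n$, a single linear condition on the curvature generically suffices. Examples show that the hypotheses of the first criterion cannot be dropped.

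## 1. Introduction

### 1.1 Setting

We follow Bucataru and Constantinescu [BC]. A system $\ddot x^i+2G^i(t,x,\dot x)=0$, $1\le i\le n$, is identified with the semispray
$$S=\partial_t+y^i\partial_{x^i}-2G^i\partial_{y^i}$$
on the jet bundle $J^1\pi$ of $\pi:M\to\mathbb R$. All objects are smooth, and existence statements are local on $J^1\pi$. Let $V=\operatorname{span}(\partial_{y^i})$, and put
$$N^i_j=\frac{\partial G^i}{\partial y^j},\qquad \delta x^i=dx^i-y^idt,\qquad \delta y^i=dy^i+N^i_j\delta x^j+2G^idt .$$
The Jacobi endomorphism is the matrix $\Phi=2\,\partial G/\partial x-N^2-S(N)$. We have
$$\mathcal L_S\delta x^i=\delta y^i-N^i_j\delta x^j,\qquad \mathcal L_S\delta y^i=-\Phi^i_j\delta x^j-N^i_j\delta y^j. \tag{1}$$
The dynamical covariant derivative acts on endomorphisms and on bilinear forms by
$$\nabla\Phi=S(\Phi)+[N,\Phi],\qquad \nabla g=S(g)-N^Tg-gN .$$
The curvature forms $R^i$ are the semi-basic 2-forms with $d\delta y^i\equiv R^i$ modulo the $\delta y^k$. In the notation of [BC],
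$$R^i=-\Phi^i_j\,dt\wedge\delta x^j-\tfrac12R^i_{jk}\,\delta x^j\wedge\delta x^k .$$

A *Lagrangian* for $S$ is a function $L$ with $S(L_{y^i})=L_{x^i}$ whose Hessian $g=(L_{y^iy^j})$ is invertible. This Hessian is called a *multiplier*. We write
$$\theta_L=L\,dt+L_{y^i}\delta x^i,\qquad \Omega_g=g_{ij}\,\delta y^i\wedge\delta x^j .$$

### 1.2 Previous results

By [BC, Theorems 4.5 and 5.2], $S$ is Lagrangian if and only if there is a nondegenerate semi-basic 1-form $\theta$ with $\mathcal L_S\theta$ closed. Closedness is expressed there by differential equations $(H_1)$–$(H_4)$ and $(DS)$ for $\theta$. Equivalent criteria are the existence of a suitable closed 2-form [CPT], or of an invertible symmetric solution of the Helmholtz conditions [D, S]
$$g\Phi=(g\Phi)^T,\qquad \nabla g=0,\qquad \partial g_{ij}/\partial y^k=\partial g_{ik}/\partial y^j .$$
Each criterion leaves a system of partial differential equations to be solved.

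Douglas [D] analysed this system for $n=2$. For arbitrary $n$, the main classes that have been treated are:

- $\Phi$ is a multiple of the identity (Anderson–Thompson [AT]; see Constantinescu [C] for the formalism of [BC]);
- separable systems (Crampin–Prince–Sarlet–Thompson [CPST]);
- $\Phi$ has distinct eigenvalues and at most two non-integrable eigen-codistributions (Do–Prince [DP1, DP2], who also give a general classification scheme).

See [PMM] for a 2026 account. For $n\ge3$ these classes are non-generic, even among Lagrangian systems. When the conformal class of $g$ is prescribed, variationality is the existence of a closed multiple of $\Omega_g$. Makhmali and Sagerschnig [MS] study this differential condition geometrically.

It is classical [D, H, S] that every multiplier satisfies the following pointwise linear systems for a symmetric matrix $g$:
$$g\Phi,\quad g\nabla\Phi,\quad g\nabla^2\Phi\quad\text{are symmetric}; \tag{A}$$
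$$g_{ij}\,R^i\wedge\delta x^j=0. \tag{B}$$
They involve derivatives of the $G^i$ of order at most four and two, respectively. Such conditions have served as *obstructions*. Henneaux [H] used them to show that a Lagrangian is in general essentially unique if it exists. Kruglikov and Matveev [KM] used them to prove that a generic system has no Lagrangian.

### 1.3 New results

We prove that these obstructions are generically *sufficient*. To my knowledge, no such result was known. The genericity hypotheses are rank conditions on $S$ alone. For $u\in J^1\pi$, define three vector spaces.

- $E(u)$ is the space of symmetric matrices $g$ such that $g\Phi$ and $g\nabla\Phi$ are symmetric at $u$.
- $K_m(u)$ is the space of $\tau\in\Lambda^3T_u^*$ such that $i_S\tau=0$ and $\tau(s)|_V=O(s^{m+1})$. Here $\tau(s)$ is the transport of $\tau$ by the time $s$ flow of $S$.
- $Z(u)$ is the space of $n$-tuples $(B_i)$ of semi-basic 2-forms at $u$ such that $B_i\wedge\delta x^i=0$ and $R^i\wedge B_i=0$.

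Each space is the kernel of a matrix whose entries are polynomials in finitely many derivatives of the $G^i$ at $u$ and in $y$. For $K_m$ this follows by iterating (1), so the flow need not be known.

**Definition.** The point $u$ is *A-rigid* if $\dim E(u)\le1$ and $\dim K_m(u)\le2n$ for some $m$. It is *B-rigid* if $\dim Z(u)\le n+1$.

Both conditions are open in $u$ and in $S$. If $S$ is analytic on a connected domain, then rigid points of either kind are dense as soon as one exists.

**Theorem A.** *Let $n\ge3$.*

1. *Let $u_0$ be A-rigid. Then $S$ has a Lagrangian near $u_0$ if and only if (A) has an invertible solution at every point near $u_0$.*
2. *Suppose that A-rigid points are dense in an open set $U$, and let $g$ be a smooth invertible solution of (A) on $U$. Then $d\Omega_g=\alpha\wedge\Omega_g$ for a unique 1-form $\alpha$, and $\alpha$ is closed. Locally $\alpha=df$, and the multipliers of $S$ are exactly the nonzero constant multiples of $e^{-f}g$.*

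**Theorem B.** *Theorem A remains true with (A) replaced by (B) and "A-rigid" replaced by "B-rigid".*

Thus existence is decided by linear algebra, and no unknown function appears in the criterion. The proofs construct $L$ by linear algebra, differentiation and the Poincaré lemma.

A generic system has no Lagrangian, so it matters that rigidity is also generic among Lagrangian systems.

**Theorem C.** *Let $r$ be sufficiently large.*

1. *For every $n\ge3$, A-rigidity holds, with $m=13$, on a nonempty Zariski open set of $r$-jets of regular Lagrangians. The same is true within the class $\frac12|y|^2-W(t,x)$, and within the class of arc length Lagrangians of Riemannian metrics on $M$.*
2. *For every $n\ge165$, B-rigidity holds on a nonempty Zariski open set of $r$-jets of regular Lagrangians.*

*In both cases rigidity also holds on a nonempty Zariski open set of jets of semisprays. For a residual set of regular Lagrangians on a coordinate domain, the rigid points are open and dense.*

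In particular, near a generic Lagrangian system with $n\ge3$, the Lagrangian systems are cut out of the space of all systems by the solvability of (A).

**Theorem D.**

1. *For every $n\ge2$ there is an analytic semispray with the following properties. We have $\dim E=1$ everywhere. There is a positive definite $g$ with $\nabla g=0$ and $g\nabla^k\Phi$ symmetric for all $k\ge0$. There is no Lagrangian on any open set.*
2. *For every $n\ge3$ there is an A-rigid semispray with no Lagrangian for which $\Phi$ and $\nabla\Phi$ are symmetric matrices.*

By part 1, the hypothesis on $K_m$ cannot be omitted. Theorem A also fails for $n=2$, where that hypothesis is automatic. By part 2, $\nabla^2\Phi$ cannot be omitted from (A).

We do not classify non-rigid systems. The order $13$ is the least possible for $n=3$, since then $\dim K_m\ge19-m$. The bound $165$ is not optimized. The inequality
$$\dim Z\ge n\tbinom{n+1}2-\tbinom{n+1}3-\tbinom{n+1}4$$
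excludes B-rigidity for $3\le n\le10$. We leave its genericity open for $11\le n\le164$.

## 2. Three lemmas

These lemmas are known in substance. The first two go back to [H, CPT]. The third is the argument of Lee and Libermann for conformally symplectic forms [Le, Li].

A 2-form $\Omega$ with $i_S\Omega=0$ and $\Omega|_V=0$ can be written as
$$\Omega=g_{ij}\,\delta y^i\wedge\delta x^j+\tfrac12c_{ij}\,\delta x^i\wedge\delta x^j,$$
with $c$ skew. By (1),
$$\mathcal L_S\Omega=g_{ij}\,\delta y^i\wedge\delta y^j+(\nabla g+c)_{ij}\,\delta y^i\wedge\delta x^j+(\tfrac12\nabla c-\Phi^Tg)_{ij}\,\delta x^i\wedge\delta x^j. \tag{2}$$
Since $\nabla$ preserves symmetry, we obtain the following.

**Lemma 1.** *Such a form satisfies $\mathcal L_S\Omega=0$ if and only if $c=0$, $\nabla g=0$, and both $g$ and $g\Phi$ are symmetric.*

*Remark.* Lemma 1 already shortens [BC, Theorem 5.2] for every $S$ and every $n$: conditions $(H_2)$ and $(H_3)$ follow from $(H_1)$ and $(DS)$. To see this, write $d\theta\equiv\Omega$ modulo $dt$, with $\Omega$ as above. Conditions $(H_1)$, $(H_2)$, $(H_3)$ say that $g$ is symmetric, that $c=0$, and that $\Phi^Tg$ is symmetric. Condition $(DS)$ says that $S$ lies in the kernel of the closed form $\mathcal L_Sd\theta$. That form is then $S$-invariant and equal to (2). By $(H_1)$ it vanishes on $V$. Applying Lemma 1 to it gives first $c=0$ and then the symmetry of $\Phi^Tg$.

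**Lemma 2.** *An invertible symmetric $g$ is locally a multiplier if and only if $d\Omega_g=0$.*

*Proof.* The Euler–Lagrange identities are equivalent to $\mathcal L_S\theta_L=dL$, that is, to $i_Sd\theta_L=0$. If they hold, then $d\theta_L$ is $S$-invariant and vanishes on $V$. By Lemma 1 it equals $\Omega_g$ with $g=(L_{y^iy^j})$.

Conversely, let $\Omega_g=d\theta$ locally. The restriction of $\theta$ to each fibre of $J^1\pi\to M$ is closed. After subtracting the differential of a fibrewise primitive, we may assume that $\theta=L\,dt+\theta_i\delta x^i$. Since $i_Sd\theta=0$, we have $\mathcal L_S\theta=dL$. Comparing $\delta y^i$ components gives $\theta_i=L_{y^i}$. Hence $\theta=\theta_L$, and $L$ is a Lagrangian with multiplier $g$. ∎

**Lemma 3.** *Let $n\ge3$, and let $g$ be smooth, symmetric and invertible on $U$. Then wedging with $\Omega_g$ is injective on 1-forms and on 2-forms. If $d\Omega_g\in T^*\wedge\Omega_g$ on a dense subset of $U$, then $d\Omega_g=\alpha\wedge\Omega_g$ on $U$ for a unique smooth 1-form $\alpha$, and $\alpha$ is closed. In that case $\Omega_{hg}$ is closed if and only if $dh+h\alpha=0$.*

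*Proof.* Let $\mathcal A$ be the annihilator of $S$, which has rank $2n$. Then $\Lambda^kT^*=\Lambda^k\mathcal A\oplus dt\wedge\Lambda^{k-1}\mathcal A$. Wedging with a nondegenerate element of $\Lambda^2\mathcal A$ is injective on $\Lambda^k\mathcal A$ for $k\le n-1$. This proves the first claim.

Hence $T^*\wedge\Omega_g$ is a smooth subbundle, and $d\Omega_g$ lies in it everywhere by continuity. This defines $\alpha$. Applying $d$ gives $d\alpha\wedge\Omega_g=0$, so $d\alpha=0$. Finally, $d\Omega_{hg}=(dh+h\alpha)\wedge\Omega_g$. ∎

Theorems A and B now reduce to three assertions about the relevant linear system.

- **(a)** Every multiplier is a solution.
- **(b)** At a rigid point, an invertible solution spans the space of solutions.
- **(c)** A smooth invertible solution $g$ satisfies $d\Omega_g\in T^*\wedge\Omega_g$ at rigid points.

Indeed, in the situation of part 2, assertions (a) and (b) and continuity show that every multiplier has the form $hg$. Assertion (c) and Lemmas 2 and 3 then give part 2.

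In part 1, necessity is (a). For sufficiency, (b) shows that the solution spaces near $u_0$ are the kernels of a smooth matrix of constant corank one. So there is a smooth invertible solution near $u_0$, and part 2 applies.

## 3. Proof of Theorem A

For a bilinear form $g$ and an endomorphism $X$ we have $\nabla(gX)=(\nabla g)X+g\nabla X$. Together with Lemmas 1 and 2, this gives (a). Assertion (b) follows from $\dim E\le1$.

For (c), let $u$ be A-rigid and work in a neighbourhood consisting of A-rigid points. For $k=0,1$, the matrix
$$(\nabla g)\nabla^k\Phi=\nabla(g\nabla^k\Phi)-g\nabla^{k+1}\Phi$$
is symmetric. So $\nabla g\in E$, and therefore $\nabla g=\lambda g$ for a smooth function $\lambda$.

Assertion (c) is unaffected by multiplying $g$ by a nowhere vanishing function. Solve $S(\varphi)=\lambda$ near $u$ and replace $g$ by $e^{-\varphi}g$. Then $\nabla g=0$, and Lemma 1 gives $\mathcal L_S\Omega_g=0$.

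Put $\tau=d\Omega_g$. Since $i_S\Omega_g=0$, we have $i_S\tau=0$ and $\mathcal L_S\tau=0$. Also $\tau|_V=0$, because $\Omega_g$ pulls back to zero on each fibre. The transport of $\tau_u$ along the flow is $\tau$ itself. Hence $\tau_u\in K_m(u)$ for all $m$.

Now let $w\in\mathcal A_u$. The transport of $w\wedge\Omega_g$ is $w(s)\wedge\Omega_g$, which also vanishes on $V$. So $K_m(u)$ contains the $2n$-dimensional space $\mathcal A_u\wedge\Omega_g$. By rigidity, the two spaces coincide for some $m$. Hence $\tau_u\in\mathcal A_u\wedge\Omega_g$. ∎

The function $\varphi$ is used only in the proof. In applications, $\alpha$ is read off from $d\Omega_g$ for any normalization of $g$.

## 4. Proof of Theorem B

The mechanism is analogous to T. Y. Thomas's deduction of the Codazzi equation from the Gauss equation and the Bianchi identity [T].

For a semi-basic form $\beta$, let $\partial_k\beta$ be obtained by differentiating its coefficients in the basis $dt,dx^i$ with respect to $y^k$. Then
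$$d\beta=D\beta+\delta y^k\wedge\partial_k\beta,$$
where $D$ is an antiderivation of the algebra of semi-basic forms. Put $\Gamma^i_k=(\partial_kN^i_j)\delta x^j+N^i_k\,dt$. Since $\partial_kN^i_j$ is symmetric in $j,k$, direct differentiation gives
$$d\delta x^i=-\Gamma^i_k\wedge\delta x^k-\delta y^i\wedge dt,\qquad d\delta y^i=R^i+\delta y^k\wedge\Gamma^i_k .$$
The terms of degree $0$ and $1$ in $\delta y$ of the identity $d^2\delta y^i=0$ give
$$DR^i=-R^k\wedge\Gamma^i_k,\qquad \partial_kR^i=D\Gamma^i_k+\Gamma^i_l\wedge\Gamma^l_k. \tag{3}$$
The term of degree $0$ of $d^2\delta x^i=0$ then gives
$$\delta x^k\wedge\partial_kR^i=-dt\wedge R^i. \tag{4}$$

For a smooth symmetric $g$, define
$$\gamma_i=g_{ij}\delta x^j,\qquad \rho=R^i\wedge\gamma_i,$$
$$B_i=D\gamma_i-\Gamma^k_i\wedge\gamma_k,\qquad T_i=(\partial_kg_{ij})\,\delta x^k\wedge\delta x^j .$$
Using $\Omega_g=\delta y^i\wedge\gamma_i$ and $\partial_k\gamma_i=(\partial_kg_{ij})\delta x^j-g_{ik}dt$, we find
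$$d\Omega_g=\rho-\delta y^i\wedge B_i+(\partial_kg_{ij})\,\delta y^k\wedge\delta y^i\wedge\delta x^j. \tag{5}$$
Condition (B) is $\rho=0$, so (5) and Lemma 2 prove (a).

Let $g$ be an invertible solution of (B) at a B-rigid point $u$. For every semi-basic 1-form $\beta$, the tuple $(\beta\wedge\gamma_i)$ lies in $Z(u)$. These tuples form a space of dimension $n+1$. Hence
$$Z(u)=\{(\beta\wedge\gamma_i):\ \beta\text{ semi-basic}\}. \tag{6}$$
If $g'$ is another solution, then $dt\wedge\gamma_i'=\beta\wedge\gamma_i$ for some $\beta$ and all $i$. Contracting with $S$ gives $g'=\beta(S)g$. This proves (b).

For (c), let $\rho=0$ near $u$. Applying $D$ to $\gamma_i\wedge\delta x^i=0$ gives $B_i\wedge\delta x^i=0$. The symmetry of $g$ gives $T_i\wedge\delta x^i=0$. By (3) and (4),
$$R^i\wedge B_i=D\rho=0,\qquad R^i\wedge T_i=\delta x^k\wedge\partial_k\rho=0 .$$
So $(B_i)$ and $(T_i)$ both lie in $Z(u)$. By (6), and since $i_ST_i=0$, at $u$ we have
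$$B_i=\beta\wedge\gamma_i,\qquad T_i=a_k\,\delta x^k\wedge\gamma_i$$
for some $\beta$ and $a_k$. The second equation says that $\partial_kg_{ij}-a_kg_{ij}$ is totally symmetric. Now (5) becomes $d\Omega_g=(\beta+a_k\delta y^k)\wedge\Omega_g$. ∎

## 5. Proof of Theorem C

For fixed $m$, rigidity is defined by the non-vanishing of minors. These minors are polynomial in the jet of a semispray. They are rational in the jet of a regular Lagrangian, of a potential, or of a metric, with the base point of $J^1\pi$ included among the variables. Each of these jet spaces is open in an affine space. It therefore suffices to give one rigid example in each class.

The residual statement then follows from Baire's theorem. The coordinate changes $(t,x)\mapsto(t+t_0,\,x+x_0+ty_0)$ move the example to any base point. So rigidity at a given point is an open dense condition on $L$ in the Whitney topology. Intersect these conditions over a countable dense set of points.

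### 5.1 An A-rigid system for every $n\ge3$

Let $k_i=2^i$, $\mu=2^{n+3}$ and $\Lambda=\operatorname{diag}(k_i^2)$. Let $C$ be the matrix with zeros on the diagonal and ones elsewhere. Consider
$$\ddot x=P(t)x,\qquad P(t)=\Lambda+e^{\mu t}C. \tag{7}$$
This system has the Lagrangian $\frac12|y|^2+\frac12x^TPx$. It is also the linearization along $x=0$ of the geodesic equation, with parameter $t$, of the metric $(1+x^TPx)\,dt^2+|dx|^2$. A-rigidity at $u$ depends only on the linearization along the solution through $u$. So it suffices to prove that (7) is A-rigid, with $m=13$, at times $t_0\ll0$.

Here $N=0$, $\Phi=-P$ and $\nabla\Phi=-\mu e^{\mu t}C$. An element of $E$ commutes with $\Lambda$, so it is diagonal. It also commutes with $C$, so it is scalar. Thus $\dim E=1$.

Put $s=t-t_0$ and $\varepsilon=e^{\mu t_0}$. By (1), the transported covectors annihilating $S$ are $a_i\delta y^i-\dot a_i\delta x^i$, where
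$$\ddot a=(\Lambda+\varepsilon e^{\mu s}C)a .$$
Let $\mathcal W_\varepsilon$ be the solution space of this equation. Then $K_{13}$ is the kernel of the linear map on $\Lambda^3\mathcal W_\varepsilon$ that sends $a\wedge b\wedge c$ to the 13-jet at $s=0$ of the function
$$s\mapsto a(s)\wedge b(s)\wedge c(s)\in\Lambda^3\mathbb R^n .$$

For small $\varepsilon$, the space $\mathcal W_\varepsilon$ has a basis $a_i^\sigma$, $\sigma=\pm1$, depending smoothly on $\varepsilon$, with
$$a_i^\sigma(s)=e^{\sigma k_is}\Big(e_i+\varepsilon e^{\mu s}\sum_{j\ne i}\frac{e_j}{(\mu+\sigma k_i)^2-k_j^2}\Big)+O(\varepsilon^2).$$
Indeed, the explicit part solves the equation up to $O(\varepsilon^2)$, and we take the solution with the same initial data. It follows that
$$\frac{a_i^+(s)\wedge a_i^-(s)}{4\mu k_i\varepsilon}=e^{\mu s}\sum_{j\ne i}\frac{e_i\wedge e_j}{d_{ij}}+O(\varepsilon),$$
where
$$d_{ij}=\prod_{\pm,\pm}(\mu\pm k_i\pm k_j)=d_{ji}>0 .$$

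For small $\varepsilon\ne0$, take the basis of $\Lambda^3\mathcal W_\varepsilon$ consisting of
$$a_i^\sigma\wedge a_j^{\sigma'}\wedge a_l^{\sigma''}\quad(i<j<l),\qquad \frac{a_i^+\wedge a_i^-\wedge a_l^\sigma}{4\mu k_i\varepsilon}\quad(i\ne l).$$
As $\varepsilon\to0$, the corresponding functions of $s$ converge, with all derivatives, to
$$e^{(\sigma k_i+\sigma'k_j+\sigma''k_l)s}\,e_i\wedge e_j\wedge e_l,\qquad e^{(\mu+\sigma k_l)s}\sum_{j\ne i,l}\frac{e_i\wedge e_j\wedge e_l}{d_{ij}} .$$

Suppose that a linear combination of these limits has zero 13-jet. Let $z_{il}^\sigma$ be the coefficients of the second family. The component along $e_i\wedge e_j\wedge e_l$ is a combination of fourteen exponentials, with exponents
$$\pm k_i\pm k_j\pm k_l,\qquad \mu\pm k_i,\qquad \mu\pm k_j,\qquad \mu\pm k_l .$$
These exponents are distinct. By Vandermonde's determinant, all fourteen coefficients vanish.

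So the coefficients of the first family are zero, and $(z_{il}^\sigma-z_{jl}^\sigma)/d_{ij}=0$ for distinct $i,j,l$. Hence $z_{il}^\sigma$ depends only on $(l,\sigma)$, and the limiting matrix has a kernel of dimension $2n$. By semicontinuity of rank, $\dim K_{13}\le2n$ for small $\varepsilon>0$. This proves part 1.

### 5.2 A B-rigid system for every $n\ge165$

**Lemma 4.** *For $n\ge165$ there are 2-forms $r^1,\dots,r^n$ on $\mathbb R^n$ with $\sum_i e^i\wedge r^i=0$ and the following property. If 2-forms $B_i$ satisfy*
$$\sum_i r^i\wedge B_i=0,\qquad \sum_i B_i\wedge e^i=0, \tag{8}$$
*then there is a 1-form $\beta$ with $B_i=\beta\wedge e^i$ for all $i$.*

*Proof.* There is no summation convention in this proof. We index the basis by $\mathbb Z/n$ and write $B(p,q)$ for $B(e_p,e_q)$.

For $s\in\mathbb Z/n$, call the following triples *lines*:

- type 1: $(s,s+2,s+5)$, with weights $(1,1,-2)$;
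- type 2: $(s,s+14,s+41)$, with weights $(-2,1,1)$.

For a line $\ell=(i,j,k)$, put $e^\ell=e^i\wedge e^j\wedge e^k$, and let $c_{\ell,p}$ be the weight of $p\in\ell$. Define
$$r^i=\sum_{\ell\ni i}c_{\ell,i}\,\iota_{e_i}e^\ell .$$
The weights on each line sum to zero, so $\sum e^i\wedge r^i=0$.

Call two points *adjacent* if their difference lies in $\Delta=\pm\{2,3,5,14,27,41\}$. Each adjacent pair lies on exactly one line, and each point lies on six lines. We have $r^i(j,k)\ne0$ exactly when $\{i,j,k\}$ is a line.

The positive sums of unordered pairs from $\Delta$, with repetition allowed, are:

- from $\pm\{2,3,5\}$: $\ 1,2,3,4,5,6,7,8,10$;
- from $\pm\{14,27,41\}$: $\ 13,14,27,28,41,54,55,68,82$;
- mixed: $\ 9,11,12,16,17,19,22,24,25,29,30,32,36,38,39,43,44,46$.

Each occurs only once, and $n>2\cdot82$. So two distinct points have at most two common neighbours. Also, no mixed sum lies in $\Delta$ modulo $n$.

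Fix $i$. Say that a point $p\ne i$ *blocks* the line $\{i,j,k\}$ if $p$ is adjacent to $j$ or to $k$. This includes the case $p\in\{j,k\}$. A blocked line contains a common neighbour of $i$ and $p$. Hence $p$ blocks at most two of the six lines through $i$.

Let $p,q\ne i$ be distinct, and suppose that neither blocks $\{i,j,k\}$. Evaluating the first equation of (8) on $(j,k,p,q)$ gives
$$r^i(j,k)B_i(p,q)+\sum_l r^l(p,q)B_l(j,k)=0. \tag{9}$$

*Step 1: $B_i(p,q)=0$ if $p,q\ne i$ are not adjacent.* The points $p,q$ block at most four lines through $i$. Apply (9) to an unblocked line. The sum over $l$ vanishes.

*Step 2: $B_i(p,q)=0$ if $\{l,p,q\}$ is a line not containing $i$.* Suppose first that $i$ is adjacent to neither $p$ nor $q$. The second equation of (8) gives
$$B_i(p,q)=-B_p(q,i)-B_q(i,p),$$
which vanishes by Step 1.

Otherwise, say $i$ is adjacent to $p$. Then $p$, $q$ and $l$ all block the line through $i$ and $p$. So together they block at most four lines. Choose an unblocked line $\{i,j,k\}$. The case just treated gives $B_l(j,k)=0$, and then (9) gives $B_i(p,q)=0$.

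*Step 3: $B_i(p,q)=0$ if $\{i,p,q\}$ is a line.* No mixed sum lies in $\Delta$, so (9) applies to any two lines through $i$ of different types. Hence the ratio $B_i(p,q)/r^i(p,q)$ has one value $b_i$ on the lines of type 1, and the value $-b_i$ on those of type 2.

Evaluate the first equation of (8) on $(i+2,\,i+5,\,i-2,\,i+3)$. There are three adjacent pairs among these points. The pairs $\{i+2,i+5\}$ and $\{i-2,i+3\}$ lie on lines of type 1 through $i$. The pair $\{i+3,i+5\}$ contributes a multiple of $B_{i+8}(i+2,i-2)$, which vanishes by Step 1. Therefore
$$2b_i\,r^i(i+2,i+5)\,r^i(i-2,i+3)=0,$$
so $b_i=0$.

*Step 4: conclusion.* By Steps 1–3, $B_i=\beta_i\wedge e^i$ for some 1-forms $\beta_i$. The first equation of (8) becomes
$$\sum_\ell\Big(\sum_{i\in\ell}c_{\ell,i}\beta_i\Big)\wedge e^\ell=0 .$$
Four points contain at most one line. Hence $\sum_{i\in\ell}c_{\ell,i}\beta_i(e_q)=0$ whenever $q\notin\ell$.

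Fix $q$, and put $\xi_s=\beta_{q+s}(e_q)$ for $1\le s\le n-1$. This finite sequence satisfies the two linear recurrences with characteristic polynomials
$$f_1=1+z^2-2z^5,\qquad f_2=-2+z^{14}+z^{41}.$$
The roots of $f_1$ satisfy $|z|\le1$, with equality only for the simple root $z=1$. The roots of $f_2$ satisfy $|z|\ge1$, and $f_2(1)=0$. So $z-1=h_1f_1+h_2f_2$, where both summands have degree at most $45$.

It follows that $\xi_{s+1}=\xi_s$ for $1\le s\le n-46$. The first recurrence then shows that the whole sequence is constant. Define $\beta(e_q)$ to be this constant. Then $B_i=\beta\wedge e^i$ for all $i$. ∎

We now realize these forms as a curvature. Identify $e^i$ with $dx^i$. The 2-form $F=-2\sum x^ir^i$ is closed, so $F=d(A_jdx^j)$ for some functions $A_j(x)$. The Lagrangian
$$L=\tfrac12|y|^2+A_j(x)y^j$$
has $2G^i=-F_{ij}y^j$, and therefore
$$\delta y^i=dy^i-\tfrac12F_{ij}dx^j-\tfrac12F_{ij}y^jdt .$$
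At $x=y=0$, using $dF=0$, we get
$$R^i=-\tfrac12d(F_{ij}dx^j)=-\tfrac12\,\partial F/\partial x^i=r^i .$$

Write an element of $Z$ at this point as $(B_i+dt\wedge h_i)$, where $B_i$ and $h_i$ do not involve $dt$. Lemma 4 gives $B_i=\beta\wedge e^i$.

The lemma also applies to $(e^q\wedge h_i)$ for every $q$. It gives $e^q\wedge h_i\wedge e^i=0$ for each $i$ and $q$, so $h_i=\lambda_ie^i$ (no summation). Taking $q\notin\{i,j\}$, it then gives $\lambda_i=\lambda_j$. Hence $\dim Z=n+1$. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

### 6.1 Part 1

We start from a linear Lagrangian system and change the fibration of its evolution space.

**The linear system.** With the convention $x^{n+1}=0$, let
$$L_0=\tfrac12(y^1)^2+\tfrac12(y^2+x^1-x^3)^2+\tfrac12\sum_{i=3}^n\big((y^i)^2+(x^i-x^{i+1})^2\big).$$
Let $S_0$ be its semispray, and define $q\in\mathbb R^n$ by $q\cdot x=x^1-x^3$. Then
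$$N=\tfrac12(e_2q^T-qe_2^T),\qquad \Phi=\kappa\,e_2e_2^T-Q,\qquad \nabla\Phi=[N,\Phi],$$
where $\kappa=|q|^2/4$ and $Q$ is the symmetric matrix with
$$x^TQx=\tfrac34(q\cdot x)^2+\sum_{i=3}^n(x^i-x^{i+1})^2 .$$

On $e_2^\perp$, in the basis $e_1,e_3,\dots,e_n$, the matrix $Q$ is positive definite and tridiagonal, with nonzero entries next to the diagonal. So its eigenvalues $\lambda>0$ are simple, and each eigenvector $v$ has $v_1\ne0$. In particular $\Phi$ has simple spectrum.

The first row of $Qv=\lambda v$ gives $\frac34q\cdot v=\lambda v_1\ne0$. Hence
$$e_2^T(\nabla\Phi)v=-\tfrac12(\lambda+\kappa)\,q\cdot v\ne0 .$$
Both $\Phi$ and $\nabla\Phi$ are symmetric, so an element of $E$ commutes with both. It is diagonal in the eigenbasis of $\Phi$, and the last formula forces its diagonal entries to be equal. Thus $E=\mathbb R I$ for $S_0$.

**The new semispray.** The function $c=y^2+x^1-x^3$ satisfies $S_0(c)=0$ and $S_0(y^1)=c$. So
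$$c,\qquad b=y^1-tc,\qquad a=x^1-tb-\tfrac12t^2c$$
are independent first integrals. Near the origin, replace the coordinates $x^2,y^2$ by
$$X^2=x^2+\tfrac13tb^3,\qquad Y^2=y^2+\tfrac13b^3,$$
and keep the other coordinates. Since $S_0(X^2)=Y^2$, the same vector field is a semispray $S$ in the new coordinates. It has the same linearization as $S_0$ along the zero solution. Hence $\dim E\le1$ for $S$ on a neighbourhood $U$ of the origin.

**The form $g$.** Consider
$$\Omega=d\theta_{L_0}-b^2\,dc\wedge da .$$
It satisfies $i_S\Omega=0$ and $\mathcal L_S\Omega=0$. On a slice $t=\text{const}$,
$$d\theta_{L_0}=dc\wedge dx^2+\sum_{i\ne2}dy^i\wedge dx^i .$$
On a fibre of the new fibration we have $dx^i=0$ for $i\ne2$, and
$$dx^2=-tb^2\,db,\qquad da=-t\,db-\tfrac12t^2dc .$$
Substitution shows that $\Omega$ vanishes on the new fibres.

By Lemma 1, applied to $S$, we have $\Omega=\Omega_g$ with $g$ and $g\Phi$ symmetric and $\nabla g=0$. So every $g\nabla^k\Phi$ is symmetric. At the origin $g=I$. After shrinking $U$, the form $g$ is positive definite and spans $E$.

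**No Lagrangian exists.** Suppose that $S$ has a Lagrangian on an open subset of $U$. Its multiplier is proportional to $g$, so there $d\Omega=\alpha\wedge\Omega$ with $\alpha$ closed. On the other hand,
$$d\Omega=2b\,dc\wedge db\wedge da .$$

If $n\ge3$, wedge with $da$ and with $db$. The injectivity in Lemma 3 gives $\alpha\wedge da=\alpha\wedge db=0$. Hence $\alpha=0$ and $d\Omega=0$. This is false on the dense set where $b\ne0$.

If $n=2$, restrict to a slice $t=\text{const}$. There $\Omega$ is nondegenerate and $dc\wedge\Omega=dc\wedge db\wedge da$. Wedging with $\Omega$ is injective on 1-forms in dimension four. So $\alpha$ restricts to $2b\,dc$, which is not closed. This contradiction proves part 1.

### 6.2 Part 2

With $P$ as in (7), consider
$$\Big(\frac d{dt}+\eta P\Big)^2x=Px .$$
By Section 5.1 and openness, this system is A-rigid near a suitable point when the constant $\eta\ne0$ is small. We have
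$$N=\eta P,\qquad \Phi=-P,\qquad \nabla\Phi=-\dot P,\qquad \nabla^2\Phi=-\ddot P-\eta[P,\dot P].$$
So $\Phi$ and $\nabla\Phi$ are symmetric, and $E=\mathbb RI$ as in Section 5.1. But $[P,\dot P]=\mu e^{\mu t}[\Lambda,C]$ is skew and nonzero. Hence (A) has only the zero solution, and there is no Lagrangian. ∎
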